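\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Rey}{\mathcal{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Finite groups and Hilbert's theorem on sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask for which finite groups $G\subset O(n)$ and in which degrees every non-negative $G$-invariant form is a sum of squares. We answer this for all finite groups in all degrees above an absolute constant. In these degrees the two cones never agree when $n\geq5$. We also answer it in every degree for all finite groups in three variables and for all reducible reflection groups. In particular, Harris' theorem on even symmetric ternary octics holds for every irreducible finite subgroup of $O(3)$.
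\end{abstract}
\maketitle

\section{Introduction}
Let $H_{n,d}$ be the space of real forms of degree $d$ in $X_1,\ldots,X_n$. The space $H_{n,2d}$ contains the cone $\mathcal P_{n,2d}$ of \emph{non-negative} forms and its subcone $\Sigma_{n,2d}$ of \emph{sums of squares}. By Hilbert's theorem \cite{Hil}, the two agree exactly when $n\leq2$, $2d=2$ or $(n,2d)=(3,4)$. For a finite linear group $G$, let $\mathcal P^G_{n,2d}$ and $\Sigma^G_{n,2d}$ be the subcones of invariant forms. We say that \emph{equality holds for $(G,2d)$} if they coincide. Symmetry can create new cases of equality. The symmetric group creates none, by work of Choi and Lam \cite{CL} and of Goel, Kuhlmann and Reznick \cite{GKR1}. For the group $B_n$ of signed permutations, Choi, Lam and Reznick \cite{CLR2} treated sextics, Harris \cite{Har} discovered equality for ternary octics, and the list was completed in \cite{GKR2}. Debus and Riener \cite{DR} derived Harris' theorem from a description of the dual cone, and proved that $D_n$ has the same equality cases as $B_n$. Quartics in type $A$ were later settled by Debus, Goel, Kuhlmann and Riener \cite{DGKR}.

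Each of these results concerns one series of reflection groups and rests on its explicit invariant theory. Here we extend the classification to reducible groups and to groups that are not generated by reflections.

\smallskip
\paragraph{\bf Outline and contributions:}
Section 2 recalls the known cases and develops three obstructions to equality which apply to any finite group.

Section 3 solves the problem for every finite group in three variables (Theorem \ref{thm:ternary}). For $2d\geq6$, equality holds if and only if $\pm G$ contains a rotation of order at least $2d$, or $G$ is irreducible and $2d=8$. The extension of Harris' theorem to $D_3$ in \cite{DR} rests on the fact that $D_3$ and $B_3$ have the same invariant octics. Ours includes the tetrahedral rotation group, whose space of invariant octics is strictly larger.

Section 4 solves the problem for every reducible reflection group, essential or not (Theorem \ref{thm:reducible}).

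Section 5 contains the main result, Theorem \ref{thm:large}. It determines all cases of equality, for all finite groups in any number of variables, once $d$ exceeds an absolute constant $d_0$. None of these cases has $n\geq5$. Its proof uses the classification of finite simple groups and results on isoparametric hypersurfaces, which Sections 3 and 4 do not need. We do not compute $d_0$, and for $n\geq4$ and $d<d_0$ our classification covers only the groups of Section 4.

\section{Obstructions to invariant sums of squares}

\subsection{Conventions and known cases}
All groups are finite, and we may assume them orthogonal. We write $q=\sum X_i^2$, and $\Rey_G$ for the average over $G$. Forms of even degree are identified with functions on the unit sphere, so that $H_{n,2d}\subset H_{n,2d+2}$. Invariants of even degree are \emph{independent} if they are algebraically independent on the sphere or, equivalently, if their differentials on the sphere are linearly independent at some point.

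We use the following facts freely. Equality passes from a group to any larger group, and it depends only on $\pm G=G\cup(-G)$. An invariant sum of squares can be written as $|g|^2$ with an equivariant polynomial map $g$ to an orthogonal representation of $G$. A form that is not a sum of squares remains so after multiplication by the square of a non-zero linear form.

\begin{remark}\label{rem:subst}
Let $F(y,t_1,\ldots,t_r)$ be even in each $t_i$, and let $x_1,\ldots,x_r$ be vectors of new variables. Then $F(y,|x_1|,\ldots,|x_r|)$ is non-negative, or a sum of squares, if and only if $F$ is. For one direction restrict each $x_i$ to a line. For the other, averaging over sign changes writes an even sum of squares as a sum of terms $\prod_{i\in I}t_i^2\cdot p(y,t_1^2,\ldots,t_r^2)^2$.
\end{remark}

\begin{thm}\label{thm:known} The following statements are known.
\begin{enumerate}[(a)]
\item Motzkin's form $M(x,y,z)=x^4y^2+x^2y^4-3x^2y^2z^2+z^6$ and Robinson's symmetric ternary sextic are non-negative and are not sums of squares (see \cite{Rez}).
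\item Equality fails for symmetric quartics in $n\geq4$ variables \cite{CL,GKR1}.
\item For $B_n$ and $D_n$ with $n\geq3$, equality holds if and only if $2d\leq4$ or $(n,2d)=(3,8)$ \cite{GKR2,DR}.
\item For $n\geq3$, equality holds for $(A_n,4)$ if and only if $n$ is odd \cite{DGKR}.
\item For quartics that are even in each variable, equality holds if and only if $n\leq4$ (\cite{Dia}; see \cite[Chapter 5]{Par}).
\end{enumerate}
\end{thm}

For root systems and the degrees of reflection groups we refer to \cite{Hum}.

\subsection{Restriction, rescaling and the first invariant}

\begin{lemma}\label{lem:restrict}
Suppose that equality holds for $(G,2d)$. Let $Y\subset\R^n$ be a $G$-stable common zero set of forms of degree at most $d$. Then every $f\in H_{n,2d}^G$ that is non-negative on $Y$ agrees on $Y$ with an element of $\Sigma^G_{n,2d}$.
\end{lemma}
\begin{proof}
Choose $\sigma\in\Sigma^G_{n,2d}$ with zero set $Y$. For $\varepsilon>0$ and large $C$, the form $f+\varepsilon q^d+C\sigma$ is positive, hence a sum of $\dim H_{n,d}$ squares. As $\varepsilon\to0$, the forms being squared stay bounded on the unit vectors of $Y$. Their restrictions to $Y$ therefore converge along a subsequence. Pass to the limit and apply $\Rey_G$.
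\end{proof}

The next lemma and its corollary adapt a rescaling argument of Scheiderer \cite{Sch}.

\begin{lemma}\label{lem:rescale}
Let $z\mapsto x(z)$ be an analytic map from a neighbourhood of $0\in\R^2$ to the sphere. Let $f_\varepsilon\in\Sigma_{n,2d}$ converge as $\varepsilon\to0$, and suppose that $\varepsilon^{-2k}f_\varepsilon(x(\varepsilon z))\to\phi(z)$ for all $z$. Write $f_\varepsilon=|g_\varepsilon|^2$ with a fixed number of components, and let $g$ be an accumulation point of the $g_\varepsilon$ as $\varepsilon\to0$. Then $\phi=|\gamma|^2$ for a vector $\gamma$ of polynomials of degree at most $k$, and $g(x(z))=\gamma_k(z)+O(|z|^{k+1})$, where $\gamma_k$ is the part of $\gamma$ of degree $k$.
\end{lemma}
\begin{proof}
Let $\tau_\varepsilon$ be the Taylor polynomial of order $k$ of $g_\varepsilon\circ x$. As the $g_\varepsilon$ are bounded,
\[\gamma^\varepsilon(z):=\varepsilon^{-k}\tau_\varepsilon(\varepsilon z)=\varepsilon^{-k}g_\varepsilon(x(\varepsilon z))+O(\varepsilon).\]
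So the $\gamma^\varepsilon$ are pointwise bounded, and along a subsequence $g_\varepsilon\to g$ and $\gamma^\varepsilon\to\gamma$ with $|\gamma|^2=\phi$. The part of $\tau_\varepsilon$ of degree $j$ is $\varepsilon^{k-j}$ times that of $\gamma^\varepsilon$, which gives the last claim.
\end{proof}

\begin{cor}\label{cor:motzkin}
If $G$ has two independent invariants $u,v$ of even degrees at most $t$, then equality fails for all $2d\geq6t$.
\end{cor}
\begin{proof}
After subtracting constants, $u$ and $v$ are local coordinates on an analytic surface in the sphere, centred at one of its points. If the forms $f_\varepsilon=M(u,v,\varepsilon)$ were sums of squares, Lemma \ref{lem:rescale} with $k=3$ would make $M(z_1,z_2,1)$ one.
\end{proof}

\begin{lemma}\label{lem:first}
Let $h$ be an invariant form of least degree $m$ that is not a polynomial in $q$, and assume $m\geq4$. Normalize $h$ so that its range on the sphere is $[0,1]$ if $m$ is even and $[-1,1]$ if $m$ is odd. Put $\psi(t)=16-48t+75t^2+11t^3$. Then the polynomial
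\[f=\begin{cases}q^{(m-4)/2}(1-q)^2+(8q-5)h,& m\text{ even},\\ q^{(m-5)/2}\psi(q)-54h,& m\text{ odd},\end{cases}\]
of degree $m+2$, respectively $m+1$, is non-negative on $\R^n$ and is not a sum of squares.
\end{lemma}
\begin{proof}
Let $m$ be even. On the ray through a unit vector with $h=\eta$, we have
\[f=q^{(m-4)/2}\big((1-\eta)(1-q)^2+\eta(1-2q)^2(1+2q)\big).\]
For odd $m$ use $\psi(s^2)-54s^5=(s-1)^2(s-2)^2(11s^2+12s+4)$. In both cases $f\geq0$, and $f$ has zeros of two different positive norms.

Let $cq^j$ be the lowest homogeneous part of $f$. Then $\deg f=2j+6$ and $2j+3<m$. If $f=|g|^2$ with $g$ equivariant, then $g$ has homogeneous parts $g_j,\ldots,g_{j+3}$. The invariant $\langle g_j,g\rangle$ has degree less than $m$, so it equals $q^j(c+c'q)$. It vanishes at all zeros of $f$, which is impossible since $c\neq0$.
\end{proof}

\section{Ternary forms invariant under a finite group}

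\begin{thm}\label{thm:ternary}
Let $G\subset O(3)$ be finite and $2d\geq6$. Then $\Sigma^G_{3,2d}=\mathcal P^G_{3,2d}$ if and only if $\pm G$ contains a rotation of order at least $2d$, or $G$ is irreducible and $2d=8$.
\end{thm}

Rotations in $B_3$ have order at most four. With Theorem \ref{thm:known}(c) we obtain the following extension of the classification for $D_n$.

\begin{cor}
Let $G$ be any subgroup of $B_n$, where $n\geq3$, and let $2d\geq6$. Equality holds if and only if $(n,2d)=(3,8)$ and $G$ is irreducible.
\end{cor}

We first treat the tetrahedral and icosahedral groups, and then prove the theorem.

\subsection{Even cyclic octics}
The octics invariant under the tetrahedral rotation group are the cyclic quartics in $(a,b,c)=(X_1^2,X_2^2,X_3^2)$. Non-negativity of cyclic quartics on the orthant has been studied by Ando \cite{And}. We do not use his description. Following the strategy of \cite{DR}, we determine the extremal rays of the dual cone.

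\begin{prop}\label{prop:tetra}
Every non-negative even cyclic ternary octic is a sum of squares.
\end{prop}
\begin{proof}
On the plane $a+b+c=1$ use the coordinate $z=a+\omega b+\omega^2c$, where $\omega=e^{2\pi i/3}$. The invariant octics have the basis $1,|z|^2,|z|^4,\re z^3,\im z^3$, and
\[3(ab+bc+ca)=1-|z|^2,\qquad 27abc=1-3|z|^2+2\re z^3.\]
For $\zeta\in\C$ let $\ev_\zeta$ be evaluation at $z=\zeta$. It is evaluation at a point of the sphere if $\zeta$ lies in the triangle $a,b,c\geq0$.

Let $\ell$ be a linear functional on the invariant octics, extended to all octics by averaging. Put $m_1=\ell(|z|^2)$, $m_2=\ell(|z|^4)$ and $\mu=\ell(z^3)$. The even quartics are spanned by $1$, $|z|^2$ and the real and imaginary parts of $z$ and $\bar z^2$. The other components under sign changes are $X_1X_2\langle c,a-c,b-c\rangle$ and its cyclic shifts. Hence the form $g\mapsto\ell(g^2)$ splits into the blocks
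\[\begin{pmatrix}\ell(1)&m_1\\m_1&m_2\end{pmatrix},\quad
\begin{pmatrix}m_1&\mu\\\bar\mu&m_2\end{pmatrix},\quad \tfrac13\ell(abc),\quad
N(\ell)=\ell\left(ab\begin{pmatrix}a-c\\b-c\end{pmatrix}\begin{pmatrix}a-c&b-c\end{pmatrix}\right).\]
So $\ell$ is non-negative on sums of squares if and only if all four are positive semidefinite. Let $\ell$ be extremal with this property, and $\ell(1)=1$. By duality it suffices to show that $\ell$ is a convex combination of evaluations in the triangle. Since $1-|z|^2$ and $|z|^2(1-|z|^2)$ are sums of squares, $m_2\leq m_1\leq1$.

Suppose that the first block is singular. Then $m_1=r^2$, $m_2=r^4$ and $|\mu|\leq r^3$ with $0\leq r\leq1$, and $2\re\mu\geq3r^2-1$. So $\mu$ is a convex combination of numbers $\zeta^3$ with $|\zeta|=r$ and $abc\geq0$ at $\zeta$. At these points all elementary symmetric functions of $a,b,c$ are non-negative, so they lie in the triangle.

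Suppose that the first block is definite and the second is singular. Then $m_1\geq m_2>0$, and $\ell=(1-\tau)\ev_0+\tau\ev_\zeta$ with $\tau=m_1^2/m_2\in(0,1)$ and $\tau\zeta^3=\mu\neq0$. As $N(\ev_0)=0$, we have $N(\ev_\zeta)\succeq0$. At $\zeta$ the three cyclic shifts of $(a,b,c)$ are linearly independent, their determinant being $\pm|\zeta|^2$. The form $L\mapsto\ev_\zeta(abL^2)$ on linear forms $L(a,b,c)$ is thus equivalent to $\operatorname{diag}(ab,bc,ca)$, and also to $(abc)\oplus N(\ev_\zeta)$. So at most one of $ab,bc,ca$ is negative, and none is if $abc=0$. If $abc\neq0$, the number of negative ones is even. Hence $\zeta$ lies in the triangle.

Finally, suppose that the first two blocks are definite. The last two blocks vanish for $\ev_1$. So $\ell\pm\varepsilon\ev_1$ lie in the dual cone for small $\varepsilon$, contradicting extremality.
\end{proof}

\subsection{Forms invariant under $H_3$}
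We have $H_3=\pm\mathfrak A_5$. The irreducible representations of the alternating group $\mathfrak A_5$ are real, of dimensions $1,3,3,4,5$. Its invariant ring is generated by $q$, forms $u,v$ of degrees $6,10$, and the Jacobian of $q,u,v$, which is the product of the $15$ linear forms defining the mirrors. Its orbits in $\mathbb P^2(\R)$ with fewer than $30$ points are $Z_6,Z_{10},Z_{15}$, indexed by size. Representing points by unit vectors, we take $u=\sum_{p\in Z_6}\langle p,X\rangle^6$. Then $u=\frac{26}{25}$ on $Z_6$, $u=\frac{34}{45}$ on $Z_{10}$ and $u=\frac45$ on $Z_{15}$.

\begin{lemma}\label{lem:local}
The range of $u$ on the sphere is $[\frac{34}{45},\frac{26}{25}]$. Let $p\in Z_{10}$ and $m=3$, or $p\in Z_6$ and $m=5$. There are a non-negative $w\in\langle1,u\rangle$ vanishing only on the orbit of $p$, and $\tilde v\in\langle1,w,\ldots,w^{(m-1)/2},v\rangle$, such that
\[w=|z|^2+O(|z|^3),\qquad\tilde v=\re z^m+O(|z|^{m+1}),\]
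where $z$ is the orthogonal projection to the tangent plane at $p$, suitably identified with $\C$. Moreover $|\tilde v|\leq w^{m/2}+Cw^{(m+1)/2}$ on the sphere for some $C$.
\end{lemma}
\begin{proof}
The Jacobian shows that the critical points of $u$ lie on mirrors. Each mirror circle contains twelve points over $Z_6\cup Z_{10}\cup Z_{15}$, four of each kind, and these are critical by symmetry. On the circle, $u$ is a non-constant trigonometric polynomial of degree at most six. So there are no other critical points, and these twelve are non-degenerate along the circle. At $p$ the Hessian is scalar by symmetry. This gives the range and $w$.

Near $p$, invariants are power series in $|z|^2$ and $\re z^m$. Subtracting from $v$ a polynomial in $w$ of degree at most $(m-1)/2$ leaves $\kappa\re z^m+O(|z|^{m+1})$. The Jacobian vanishes to order exactly $m$ at $p$, so $\kappa\neq0$. The inequality holds near the orbit of $p$, and by compactness everywhere.
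\end{proof}

\begin{lemma}\label{lem:K}
Let $K_d$ be the space of forms of degree $d$ that vanish on $Z_{10}$ together with their gradient and Laplacian. Then $K_6=K_7=0$, and $K_8$ is zero or irreducible.
\end{lemma}
\begin{proof}
Take $w$ as in Lemma \ref{lem:local} for $Z_{10}$. The complex curve $w=0$ has nodes at $Z_{10}$, and it is irreducible. Indeed, the product over an orbit of irreducible factors is invariant, and $q\nmid w$, so there is a single orbit. As $\mathfrak A_5$ has no subgroup of index $2$ or $3$, the only alternative is six lines. Each would be stable under a dihedral group of order ten and hence real, but $w$ has finitely many real zeros.

Let $J$ be the space of octics singular on $Z_{10}$. On the normalization of the curve they give sections of a line bundle of degree $48-40=8$, and the kernel of this restriction is $wH_{3,2}$. So $\dim J\leq9+6=15$.

The Laplacian maps $J$ equivariantly to $\R^{Z_{10}}$, which is a sum of irreducibles of dimensions $1,4,5$. We claim that this map is onto. By B\'ezout's theorem no conic contains $Z_{10}$, so the image of $wH_{3,2}$ is the sum of the components of dimensions $1$ and $5$. Its tetrahedrally invariant elements are constant. Now let $\varphi$ be the golden ratio, and represent $Z_{10}$ by $(\pm1,\pm1,\pm1)$ and the cyclic shifts of $(0,\pm\varphi^{-1},\pm\varphi)$, which all have the same norm. The quartic
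\[g=X_1X_2(\varphi^2X_1^2-\varphi^{-2}X_2^2-\sqrt5X_3^2)\]
vanishes on $Z_{10}$. So the cyclic sum $\sum g^2$ is a tetrahedrally invariant element of $J$. Half its Laplacian is $\sum|\nabla g|^2$ on $Z_{10}$. This equals $3\cdot48=144$ at the points of the first kind and $12+36\varphi^2+36\varphi^{-2}=120$ at the others. The claim follows, and $\dim K_8\leq5$.

The invariants in $J$ are the multiples of $wq$, and $wq\notin K_8$. Hence $K_8$ is zero or irreducible. If $K_7\neq0$, then $\dim K_7\geq3$, and counting leading monomials gives $\dim H_{3,1}K_7\geq6$. But $H_{3,1}K_d\subset K_{d+1}$. So $K_7=0$, and then $K_6=0$.
\end{proof}

\begin{prop}\label{prop:ico}
For $2d\geq6$, equality holds for $(H_3,2d)$ if and only if $2d=8$.
\end{prop}
\begin{proof}
\emph{Degree $8$.} The invariants are spanned by $1$ and $u$. Since $\dim H_{3,4}=15$, some non-zero quartic vanishes on $Z_6$ and some on $Z_{10}$. Their averaged squares span the two extremal rays of the non-negative cone.

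\emph{Degrees $6$ and $10$.} We count zeros, in the spirit of \cite{CLR1}. Let $f=|g|^2\neq0$ with $g$ equivariant of degree $d\in\{3,5\}$. The greatest common divisor of the components of $g$ is invariant, hence a power of $q$. After dividing by it, they span a module of forms of odd degree $k\leq d$, of dimension at least three. Two coprime members have at most $k^2$ common zeros. If they have exactly $k^2$, then by Noether's theorem they span all forms of degree $k$ vanishing there. So $f$ has fewer than $d^2$ real projective zeros.

Thus the sextic $u-\frac{34}{45}$, with ten zeros, is not a sum of squares. If equality held in degree ten, a non-zero non-negative invariant could vanish only on $Z_6\cup Z_{10}\cup Z_{15}$. The convex hull of the image of $(u,v)$ would then have no exposed points but the images of these orbits, so it would be the triangle they span. One of its sides gives a non-negative invariant vanishing on the $25$ points of $Z_{10}\cup Z_{15}$, a contradiction.

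\emph{Degrees $12$, $14$ and $16$.} Use Lemma \ref{lem:local} at $Z_{10}$. Let $F$ be an invariant of degree $2d$ with $F\geq w^2/2$ and $F=w^2+O(w^{5/2})$, and put
\[f_\varepsilon=(1+\sqrt\varepsilon)F-2\varepsilon\tilde v+\varepsilon^2w.\]
Where $\sqrt w\leq8\varepsilon$ we have $f_\varepsilon\geq w(\sqrt w-\varepsilon)^2+(\sqrt\varepsilon-O(\varepsilon))w^2$. Elsewhere $f_\varepsilon\geq(\frac14-O(\varepsilon))w^2$. So $f_\varepsilon\geq0$ for small $\varepsilon$. At each point of $Z_{10}$ we have $\varepsilon^{-4}f_\varepsilon(\varepsilon z)\to|z^2-\bar z|^2$. A quadratic polynomial vanishing at the zeros $0,1,\omega,\omega^2$ of this limit is a combination of $\re(z^2-\bar z)$ and $\im(z^2-\bar z)$, so its leading part is harmonic. If equality holds, Lemma \ref{lem:rescale} therefore shows that $F$ is a sum of squares of elements of $K_d$.

For $d=6,7$ the choice $F=w^2$ contradicts Lemma \ref{lem:K}. For $d=8$, Schur's lemma shows that all invariant sums of squares from $K_8$ are proportional. But we may take both $F=w^2$ and $F=w^2+\delta w\tilde v$ with small $\delta>0$.

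\emph{Degrees at least $18$.} Use Lemma \ref{lem:local} at $Z_6$. By Lemma \ref{lem:first} for $I_2(5)$ and closedness, the polynomial $\phi=\psi(|z|^2)+\delta|z|^6-54\re z^5$ is not a sum of squares for small $\delta>0$. The invariant
\[f_\varepsilon=\varepsilon^6\psi(w/\varepsilon^2)+\delta w^3-54\varepsilon\tilde v\geq(\delta-54C\varepsilon)w^3\]
has degree $18$ and is non-negative for small $\varepsilon$. Since $\varepsilon^{-6}f_\varepsilon(\varepsilon z)\to\phi$, Lemma \ref{lem:rescale} excludes equality for every $2d\geq18$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ternary}]
Replacing $G$ by $\pm G\cap SO(3)$, we may assume that $G$ is a rotation group. If it is irreducible, it is tetrahedral, octahedral or icosahedral. The first two lie in $B_3$ and contain the tetrahedral group, so Theorem \ref{thm:known}(c) and Proposition \ref{prop:tetra} apply. The third is covered by Proposition \ref{prop:ico}.

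Otherwise $G$ is cyclic or dihedral, with a main axis of order $m$. Use adapted coordinates $(z,y)\in\C\times\R$. If $2d\leq m$, every invariant can be written as $a(|z|^2,y^2)+(\re cz^d)^2$. The square vanishes somewhere on each circle around the axis. So if the invariant is non-negative, then so is $a(t^2,y^2)$, and Remark \ref{rem:subst} gives equality.

Let $2d>m$. Every form of even degree that is invariant under the reflection group $I_2(m)$, acting on $z$, is $G$-invariant. For $m\geq4$, homogenize the polynomial of Lemma \ref{lem:first} to degree $2d$. For $m\leq2$ use Motzkin's form and for $m=3$ Robinson's form, multiplied by $y^{2d-6}$.
\end{proof}

\section{Forms invariant under reducible reflection groups}
A reflection group is a product $W=W_1\times\cdots\times W_r$ of non-trivial irreducible ones, acting on $\R^n=\R^k\oplus V_1\oplus\cdots\oplus V_r$ and trivially on $\R^k$. It is reducible when $k+r\geq2$. We write $y,x_1,\ldots,x_r$ for the coordinates and $q_i=|x_i|^2$. We identify $A_2=I_2(3)$, $B_2=I_2(4)$ and $A_3=D_3$.

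\begin{definition}
For $2d\geq6$, the following groups are \emph{admissible in degree $2d$}: the group $A_1$; the group $I_2(m)$ if $2d\leq\operatorname{lcm}(2,m)$; the groups $F_4,E_6,E_7,E_8$ if $2d=6$; and $H_4$ if $2d\leq10$.
\end{definition}

Together with Hilbert's cases, the next theorem covers all $n$ and $d$.

\begin{thm}\label{thm:reducible}
Let $W$ be a reducible reflection group.
\begin{enumerate}
\item For $n\geq4$, equality holds in degree $4$ exactly in the following cases:
\begin{enumerate}[(a)]
\item $k=0$, $r\leq4$, and no factor is $A_j$ with $j\geq4$ even;
\item $k=1$ and $r\leq3$, or $k=2$ and $r=1$, and in either case no factor is $A_j$ with $j\geq2$.
\end{enumerate}
\item For $n\geq3$ and $2d\geq6$, equality holds if and only if $k+r=2$, all factors are admissible in degree $2d$, and neither of the following occurs:
\begin{enumerate}[(a)]
\item $k=0$ and $W=I_2(d)\times I_2(d)$ with $d$ odd;
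\item $k=1$, and $W=E_6$ or $W=I_2(m)$ with $m<2d$.
\end{enumerate}
\end{enumerate}
\end{thm}

For irreducible $W$, let $e(W)$ be the least even degree of an invariant that is not constant on the sphere. It is $\infty$ for $A_1$, $\operatorname{lcm}(2,m)$ for $I_2(m)$, $6$ for $H_3,F_4,E_6,E_7$, $8$ for $E_8$, $12$ for $H_4$, and $4$ otherwise.

\begin{lemma}\label{lem:admissible}
An irreducible reflection group $W$ is admissible in degree $2d\geq6$ if and only if $2d\leq e(W)$ and equality holds for $(W,2d)$.
\end{lemma}
\begin{proof}
Equality is clear for $2d<e(W)$ and in rank two, and $H_3$ was treated in Proposition \ref{prop:ico}. It remains to take $2d=e(W)$, and to prove equality for $F_4,E_6,E_7$ and failure for $E_8,H_4$.

For $F_4,E_6,E_7$ the invariant sextics are spanned by $q^3$ and $U=\sum\langle\alpha,X\rangle^6$, where $\alpha$ runs over the long roots and $|\alpha|^2=2$. Consider the orbit of lines through the long roots, and a second orbit, through the short roots for $F_4$ and the minuscule weights for $E_6,E_7$:
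\[\begin{array}{c|ccc}
&F_4&E_6&E_7\\\hline
\text{numbers of lines}&12,\ 12&36,\ 27&63,\ 28\\
\text{values of $U$ on unit vectors}&18,\ 12&21,\ 27/2&24,\ 16\\
\dim H_{n,3}&20&56&84
\end{array}\]
Some non-zero cubic vanishes on each orbit. The two averaged squares lie on the boundary of the two-dimensional non-negative cone. They are not proportional, as the values of $U$ differ. So equality holds.

For $E_8$ and $H_4$, let $\ell_0$ be the average over the sphere and $\ell_1$ the average over the unit roots. They agree on forms of even degree less than $2d=e(W)$. Suppose that $\kappa>1$ and $\ell_1(g^2)\leq\kappa\ell_0(g^2)$ for all harmonic $g$ of degree $d$. A form of degree $d$ is $g+qg'$ with $g$ harmonic, and $\ell=\kappa\ell_0-\ell_1$ satisfies
\[\ell\big((g+qg')^2\big)=\ell(g^2)+(\kappa-1)\ell_0(g'^2)\geq0.\]
So it suffices to find a non-negative invariant on which $\ell$ is negative.

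For $E_8$ the reproducing kernel of the harmonic quartics is $Z(\langle x,y\rangle)$, where $Z(t)=560t^4-280t^2+14$. Take one unit root from each of the $120$ root lines. For $t=\langle\alpha,\beta\rangle$ we have $t^2\in\{0,\frac14,1\}$, and therefore
\[Z(t)=420\,\delta_{\alpha\beta}-140\left(t^2-\tfrac18\right)-\tfrac72.\]
The kernel $t^2-\frac18$ is positive semidefinite, so $\kappa=420/120=7/2$ is permitted. The invariant octic $F=\frac1{120}\sum_\alpha Z(\langle\alpha,X\rangle)^2$ has $\ell_0(F)=294$ and
\[\ell_1(F)=(294^2+56\cdot21^2+63\cdot14^2)/120=1029,\]
so $\ell(F)=0$. The zeros of $Z$ satisfy $t^2=(5\pm\sqrt{15})/20$, and no three of them, repeated or not, have sum zero. As there are three roots with sum zero, $F>0$ on the sphere. Then $F-\min F$ is the required form.

For $H_4$, take as roots the binary icosahedral group in the unit quaternions. The harmonic sextics are the functions $g(x)=\Tr(B\rho(x))$, where $\rho$ is the $7$-dimensional irreducible representation of the unit quaternions. On the roots, $\rho$ splits into irreducibles of dimensions $3$ and $4$. Schur orthogonality gives $\ell_0(g^2)=\|B\|^2/7$ and $\ell_1(g^2)\leq\|B\|^2/3$, so $\kappa=7/3$ is permitted. With $u$ and $Z_6$ as in Section 3, the form $F(x)=\frac16\sum_{p\in Z_6}u(xp\bar x)$ is an $H_4$-invariant of degree $12$, and $F\geq\frac{34}{45}$. We have $\ell_0(F)=\frac67$ and $\ell_1(F)=\frac{26}{25}$. Hence $\ell(F-\frac{34}{45})=\frac{24}{25}-\frac{136}{135}<0$.
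\end{proof}

\begin{lemma}\label{lem:A2}
Equality fails for $A_2\times A_1$ on $\R^4$ in degree $4$, and for $A_2\times A_2$ in degree $6$.
\end{lemma}
\begin{proof}
We apply Lemma \ref{lem:restrict}. In the first case let $A_2$ act on $z\in\C$ and $A_1$ on $t$, and let $y$ be fixed. The set $Y=\{z^2=y\bar z\}$ consists of the plane $z=0$ and the three planes $z=\omega^jy$. The invariant $t^2(y^2-|z|^2)$ is $t^2y^2$ on the first plane and zero on the others. A quadratic form vanishing on the last three planes does not involve $t$. So the invariant is not a sum of squares on $Y$.

In the second case put $h_i=\re z_i^3$. The set $Y=\{z_1\bar z_2^2=\bar z_1^2z_2,\ z_1z_2^2=\bar z_1^2\bar z_2\}$ consists of $V_1$, $V_2$ and the lines $z_1^3=z_2^3\in\R$. The invariant $h_1(h_1-h_2)$ is $h_1^2$ on $V_1$ and zero on the rest of $Y$. Suppose that it is a sum of squares of cubics $g$ on $Y$. Each $g$ restricts to a multiple $ch_1$ on $V_1$, and vanishes on $V_2$ and on the lines. The same holds for $\Rey_W(g)=ch_1+c'h_2$. So $c'=0$ and $c=0$ for every $g$, a contradiction.
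\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reducible}]
\emph{Sufficiency.} In all cases where equality is claimed, the degrees of the fundamental invariants show that each invariant of degree $2d$ is
\[f=F(y,q_1,\ldots,q_r)+h_1(x_1)+\cdots+h_r(x_r)\]
with $W_i$-invariant forms $h_i$. Moving multiples of $q_i^d$ into $F$, we may assume that $h_i$ has minimum zero on the sphere of $V_i$. Then $h_i$ is a sum of squares. This follows from Lemma \ref{lem:admissible} for $2d\geq6$. For $2d=4$ it follows from Theorem \ref{thm:known}(c),(d), unless $h_i$ is binary or zero. If $f\geq0$, evaluation at multiples of zeros of the $h_i$ gives $F(y,t_1^2,\ldots,t_r^2)\geq0$. This is a binary form, a ternary quartic, or an even quartic in at most four variables. So it is a sum of squares, and Remark \ref{rem:subst} applies.

\emph{Necessity in (1).} We use Remark \ref{rem:subst} throughout. Theorem \ref{thm:known}(e),(d) excludes $k+r\geq5$ and factors $A_j$ with $j\geq4$ even. If $k\geq1$, then Theorem \ref{thm:known}(b) excludes $A_j$ with $j\geq3$, and Lemma \ref{lem:A2} excludes $A_2$ because $n\geq4$. Finally, a symmetric quaternary quartic is invariant under the commuting reflections $(12)$ and $(34)$, so it is even in two suitable coordinates. Theorem \ref{thm:known}(b) therefore excludes $k\geq2$ with $k+r\geq4$. Only the listed cases remain.

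\emph{Necessity in (2).} The form $z^{2d-6}M(x,y,z)$ and Remark \ref{rem:subst} exclude $k+r\geq3$. So let $k+r=2$, and put $q_2=y^2$ if $k=1$. Equality must hold for each factor. If $2d>e(W_1)$, apply Lemma \ref{lem:first} to $\pm W_1$ and homogenize with $q_2$ to obtain a counterexample. The same applies to $W_2$. By Lemma \ref{lem:admissible} all factors are admissible.

In case (a) with $d=3$, use Lemma \ref{lem:A2}. For $d\geq5$ the form
\[q_1^{(d-5)/2}q_2^{(d+5)/2}\psi(q_1/q_2)-54\re z_1^d\re z_2^d\]
is non-negative, and at $z_2=1$ it is the polynomial of Lemma \ref{lem:first}. In case (b), the first invariant outside $\R[q_1]$ has odd degree $m<2d$. For $m\geq5$, homogenize the polynomial of Lemma \ref{lem:first} with $y$. For $m=3$, multiply Robinson's form by $y^{2d-6}$.
\end{proof}

\section{Arbitrary finite groups in large degree}
For $\lambda\in\Z^2$ put $|\lambda|=|\lambda_1|+|\lambda_2|$ and $z^\lambda=z_1^{\lambda_1}z_2^{\lambda_2}$, where $z_i^{-j}$ stands for $\bar z_i^{\,j}$ if $j>0$.

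\begin{thm}\label{thm:large}
There is an absolute constant $d_0$ with the following property. Let $G\subset O(n)$ be finite and $d\geq d_0$. Then $\Sigma^G_{n,2d}=\mathcal P^G_{n,2d}$ if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $n\leq2$;
\item $n=3$, and $\pm G$ contains a rotation of order at least $2d$;
\item $n=4$, and there are an isometry $\R^4\cong\C^2$ and linearly independent $\lambda,\lambda'\in2\Z^2$ such that every invariant of degree $2d$ is given on the sphere by
\[a(|z_1|^2)+\re(cz^\lambda+c'z^{\lambda'})\]
for some real polynomial $a$ and some $c,c'\in\C$.
\end{enumerate}
\end{thm}

By Theorem \ref{thm:reducible}, equality holds for $H_4\times H_4$ in degree ten, so $d_0\geq6$. Below, \emph{bounded} and \emph{large} refer to absolute constants.

\subsection{Independent invariants of bounded degree}
We first note how to pass from a subgroup to the group. An invariant of a subgroup of index $N$ is integral over the elementary symmetric functions of its at most $N$ translates. So if the subgroup has $s$ independent invariants of even degrees at most $t$, then the group has $s$ independent invariants of even degrees at most $Nt$.

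The question of a bound for the degree of one non-constant invariant goes back to Bannai \cite{Ban} (see \cite{HP}). We need only a non-explicit bound, and include a proof for completeness.

\begin{lemma}\label{lem:one}
For $n\geq3$, every finite $G\subset O(n)$ has an invariant of bounded even degree that is not constant on the sphere.
\end{lemma}
\begin{proof}
We claim that a finite irreducible group $K\subset GL_m(\C)$ with $m\geq2$ has a reducible subgroup of index $m^{O(1)}$. If $K$ is imprimitive, take the stabilizer of a block. Otherwise every abelian normal subgroup lies in the group $Z$ of scalars of $K$. It suffices to find a non-trivial conjugacy class of $K/Z$ of size $m^{O(1)}$. Indeed, determinants show that a lift has at most $m$ times as many conjugates, and its centralizer preserves its eigenspaces.

Let $L/Z$ be a minimal normal subgroup of $K/Z$. The centre of $L$ is $Z$. If $L/Z$ is abelian, each element of $L\setminus Z$ is conjugate to a different scalar multiple of itself, so it has trace zero. Coset representatives are then orthogonal for the trace form, and $|L/Z|\leq m^2$.

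Otherwise $L/Z\cong S^k$ with $S$ non-abelian and simple. The derived groups of the preimages of the $k$ factors are non-abelian and commute with each other. Adjoining them one at a time gives a strictly increasing chain of matrix algebras, so $k\leq m^2$. It remains to find a non-empty $\operatorname{Aut}(S)$-stable subset of $S\setminus\{1\}$ of size $m^{O(1)}$. We use the classification of finite simple groups, ignoring groups of bounded order. For $S=\mathfrak A_j$ with $j\geq9$ we have $m\geq j-1$, and we take the $3$-cycles. For $S$ of Lie type of untwisted rank $\rho$ over $\mathbb F_Q$, the bounds of Landazuri and Seitz \cite{LS} for projective representations give $m\geq Q^{\delta\rho}$ with an absolute $\delta>0$. If $\rho\leq8$, then $|S|\leq Q^{248}$. If $\rho>8$, then $S$ is classical. We take the non-trivial elements represented by a matrix $g$ with $\operatorname{rank}(g-1)\leq2$ on the natural module. There are $Q^{O(\rho)}$ of these. This proves the claim.

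Applying the claim at most twice, we find a subgroup of $G$ of index at most $n^c$, with $c$ absolute, under which $\C^n$ has at least three summands. It is reducible on $\R^n$, so it fixes a traceless quadratic form $P$ with $\max|P|=1$ on the sphere. For bounded $n$ we are done by the remark above. Otherwise fix an integer $j>c$, and let $P_1,\ldots,P_N$ be the $G$-orbit of $P$. For a standard Gaussian vector $\xi$, the variable $P(\xi)$ has the distribution of $\sum a_i(\xi_i^2-1)$ with $|a_i|\leq1$. So $\mathbb E P(\xi)^{2j}=O(n^j)$, while $\mathbb E|\xi|^{4j}\geq n^{2j}$. The invariant $\sum P_i^{2j}$ thus has mean $O(n^{c-j})$ on the sphere. Its maximum is at least $1$, so it is not constant for large $n$.
\end{proof}

To find a second invariant we use the following facts about isoparametric hypersurfaces (see \cite[Sections 1--2]{CCJ}). Suppose that, on an open set of the sphere, $du\neq0$ and $|\nabla u|^2$ and $\Delta u$ are functions of $u$. By the theorems of Cartan and M\"unzner \cite{Mun}, the level sets of $u$ are locally those of a \emph{Cartan--M\"unzner form} $F$, of degree $1,2,3,4$ or $6$. The level sets of $F$ on the sphere are connected, and an open piece of a regular one determines $F$ up to sign. Degrees $3$ and $6$ occur only for $n\leq26$, by results of Cartan and Abresch \cite{Abr}. In degree $4$ and for large $n$, the theorems of Stolz \cite{Sto} and of Cecil, Chi and Jensen \cite{CCJ} give
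\begin{equation}\label{eq:FKM}
\pm F=q^2-2\sum_{i=0}^m\langle P_iX,X\rangle^2,\qquad P_i=P_i^t,\quad P_iP_j+P_jP_i=2\delta_{ij}I,\quad m\geq1.
\end{equation}

\begin{prop}\label{prop:two}
For $n\geq5$, every finite $G\subset O(n)$ has two independent invariants of bounded even degree. The same holds for $n=4$, unless $G$ permutes two orthogonal planes.
\end{prop}
\begin{proof}
Let $n$ be bounded. By Jordan's theorem, $G$ has an abelian normal subgroup of bounded index. Its real irreducible summands have dimension at most two. If there are at least three, the squared norms of two components are independent invariants of this subgroup. Otherwise $n=4$ and there are two planes. If they are isomorphic by a map $\iota$, take $|x_1|^2$ and $\langle x_1,\iota x_2\rangle$. If they are not, $G$ permutes them.

Let $n$ be large, and take $u$ from Lemma \ref{lem:one}. We are done unless the spherical expressions $|\nabla u|^2$ and $\Delta u$ both depend on $u$. In that case there is a Cartan--M\"unzner form $F$ with $du\wedge dF=0$ on an open set, and hence on the whole sphere. Every translate of $F$ satisfies the same equation, so it equals $\pm F$. Passing to a subgroup of index at most two, we may assume that $F$ is invariant.

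If $\deg F\leq2$, then $G$ has a proper invariant subspace $V_1$ of dimension at least three. Take $|x_1|^2$ and the invariant that Lemma \ref{lem:one} provides on $V_1$.

Otherwise \eqref{eq:FKM} holds. The Clifford relations give $n\geq2^{m/2}$, so $n>4m$. Polarizing the invariant $\sum\langle P_iX,X\rangle^2$ yields a self-adjoint operator
\[B\mapsto\sum\Tr(P_iB)P_i+2\sum P_iBP_i\]
on symmetric matrices, which commutes with $G$. On the span of the $P_i$ it is the scalar $n+2-2m$. On the orthogonal complement its norm is at most $2m+2$, which is smaller. So $G$ acts orthogonally on this span, and $\pi(x)=(\langle P_ix,x\rangle)_i$ is equivariant. The spherical gradients of the components of $\pi$ have Gram matrix $4(I-\pi\pi^t)$. As $|\pi|$ is not constant, the image of the sphere has interior points in $\R^{m+1}$. If $m\geq2$, take $|\pi|^2$ and $h\circ\pi$, where $h$ is given by Lemma \ref{lem:one} on $\R^{m+1}$.

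If $m=1$, then $\R^n=\R^2\otimes\R^{n/2}$, and $P_0,P_1$ generate the matrix algebra of the first factor. Each element of $G$ normalizes this algebra, so it is $\alpha\otimes\beta$ with $\alpha,\beta$ orthogonal and unique up to a common sign. Apply Lemma \ref{lem:one} to the finite group of all these $\beta$ to get $h$. Then
\[v(x,y)=\int_0^{2\pi}h(x\cos\theta+y\sin\theta)\,d\theta,\qquad x,y\in\R^{n/2},\]
is $G$-invariant. If $v$ depended on $F$, it would be constant on the connected regular level sets of $F$, and by continuity on all level sets. But on the unit vectors $(x,0)$ the form $F$ is constant, while $v$ is a positive multiple of $h(x)$.
\end{proof}

\subsection{Quaternary forms}
Let $G\ni-1$ permute the two coordinate lines of $\C^2$, and put $q_i=|z_i|^2$. Let $\T$ be the group of diagonal unitary matrices, with orbits $\T_s=\{q_1=s,\ q_2=1-s\}$ on the sphere. Every form is uniquely $\sum b_\lambda(q_1,q_2)z^\lambda$. Its \emph{frequencies} are the $\lambda\neq0$ with $b_\lambda\neq0$. For real forms they come in \emph{pairs} $\pm\lambda$. We write $\Omega$ for the set of frequencies of all invariants, $S$ for the set of frequencies of invariants of degree $2d$, and $e=\min_{\lambda\in\Omega}|\lambda|$. The norms $|\lambda|$ of elements of $\Omega$ are even.

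An element $\gamma\in G$ maps $z^\lambda$ to $\chi_\gamma(\lambda)z^{\gamma\lambda}$, where $\chi_\gamma$ is a unitary character of $\Z^2$ and $\lambda\mapsto\gamma\lambda$ is a signed permutation. These signed permutations form a group $\Gamma\subset B_2$. Let $A=G\cap\T$, and let $\Lambda\supset\Omega$ be the lattice of all $\lambda$ for which $z^\lambda$ is $A$-invariant.

\begin{lemma}\label{lem:freq}\leavevmode
\begin{enumerate}[(a)]
\item The set $\Omega$ contains $2\Lambda\setminus\{0\}$ and all vectors of $\Lambda$ off the coordinate axes. If $\Gamma$ contains no reflection in an axis, then $\Omega=\Lambda\setminus\{0\}$. If it contains one, then $(2i,0),(0,2j)\in\Omega$ for all $(i,j)\in\Lambda$ with $ij\neq0$.
\item For $\lambda\in\Omega$, the coefficients $b_\lambda$ of invariants form the module over the real symmetric polynomials in $q_1,q_2$ generated by $C^+_\lambda\oplus(q_1-q_2)C^-_\lambda$, for some real subspaces $C^\pm_\lambda\subset\C$. We have $C^+_\lambda=C^-_\lambda$, unless $\lambda$ lies on a diagonal and $\Gamma$ contains a reflection in a diagonal.
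\end{enumerate}
\end{lemma}
\begin{proof}
Let $0\neq\lambda\in\Lambda$. Its stabilizer in $\Gamma$ is trivial or generated by a reflection. Hence $\lambda$ is a frequency of $\Rey_G(q_1z^\lambda)$, unless some $\gamma$ induces the reflection in an axis containing $\lambda$ and $\chi_\gamma(\lambda)=-1$. Since $\gamma^2\in A$, this cannot happen when $\lambda=\mu+\gamma\mu$ with $\mu\in\Lambda$. This gives (a).

By averaging, the possible $b_\lambda$ are the fixed vectors of the stabilizer of $\pm\lambda$ in $\C\otimes_\R\R[q_1,q_2]$. It acts real linearly on the first factor and permutes $q_1,q_2$. It can exchange them only in the stated case. This gives (b).
\end{proof}

In the next four lemmas we assume that $d$ is large and that equality holds for $(G,2d)$.

\begin{lemma}\label{lem:gap}
We have $2d\leq e+10$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:freq}(b), some invariant $h$ of degree $e+2$ has a frequency $\lambda$ of norm $e$. We may assume $h>0$ on the sphere. It is independent of $q_1q_2$, so Corollary \ref{cor:motzkin} gives $2d<6(e+2)$. In particular $e\geq16$.

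Suppose that $2d\geq e+12$, and put $N=\lfloor(2d-e)/8\rfloor+1$. Then
\[4(N+1)\leq d,\qquad 4N+e+2\leq2d,\qquad 2(d-4N)<e.\]
Choose $\frac14>t_0>\cdots>t_N>0$ with $t_0$ generic, and put $p_j=q_1q_2-t_jq^2$. By Lemma \ref{lem:restrict}, the invariant $p_1\cdots p_Nh$ is a sum of squares of forms of degree $d$ on $\{p_0\cdots p_N=0\}$. These forms vanish on the real zeros of $p_1\cdots p_N$. This is a product of distinct irreducible indefinite quadrics, so it divides them. On a torus in $\{p_0=0\}$, the function $h$ is therefore a sum of squares of forms of degree $d-4N$. So it cannot have the frequency $\lambda$ there, a contradiction.
\end{proof}

\begin{lemma}\label{lem:max}
For each $h\in H^G_{4,2d}$, the function $\varphi_h(s)=\max_{\T_s}h$ is a polynomial of degree at most $d$ in $s$. We regard it as a form of degree $d$ in $q_1,q_2$.
\end{lemma}
\begin{proof}
Let $E$ be the complex span of the forms $b(q_1,q_2)z^\mu$ of degree $d$ with $|\mu|\geq e-d$. By Lemma \ref{lem:gap} each $\mu$ contributes at most six dimensions. Non-zero vectors of $\Lambda$ have norm at least $e/2\geq d-5$, so a coset of $\Lambda$ has boundedly many points of norm at most $d$. Hence the $A$-isotypic components of $E$ have dimension at most an absolute constant $C\geq6$.

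Write a real form of degree $d$ as $g=g'+g''$, where $g'\in E$ and $g''$ collects the terms with $|\mu|<e-d$. All frequencies of $g'g''$ and $g''^2$ have norm less than $e$, and $g'g''$ has mean zero on each torus. Therefore
\begin{equation}\label{eq:split}
\Rey_G(g^2)=\Rey_G(g'^2)+\Rey_G(g''^2),\quad\text{and $\Rey_G(g''^2)$ is $\T$-invariant.}
\end{equation}

Choose a semialgebraic path $x(s)\in\T_s$ of maximizers of $h$. It is analytic on finitely many intervals whose union is dense in $(0,1)$. Fix two of these intervals, and choose $C$ generic values of $s$ in each. If an element of an isotypic component of $E$ vanishes at the chosen points $x(s)$, then it vanishes along the path over both intervals.

Let $Y$ be the cone over the chosen tori and their $G$-translates. It is defined by a form of degree at most $8C\leq d$. By interpolation, some $\T$-invariant $a\in H^G_{4,2d}$ equals $\varphi_h$ on these tori. By Lemma \ref{lem:restrict} and \eqref{eq:split}, we have $a-h=F+a_1$ on $Y$. Here $F$ is an invariant sum of squares of real elements of $E$, and $a_1\geq0$ is $\T$-invariant.

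The form $F$ vanishes on the $A$-orbits of the chosen points. Hence so do the isotypic components of the forms being squared, and $F$ vanishes along the path over both intervals. Furthermore, the invariant $F+h$ is constant on at least six tori, while the coefficients of its frequencies have degree at most five in $s$. So it is a polynomial $a_2(s)$. As $F=a_2-h\geq0$, we get $\varphi_h=a_2$ on both intervals. The intervals were arbitrary and $\varphi_h$ is continuous, so the lemma follows.
\end{proof}

\begin{lemma}\label{lem:even}
If $\lambda\in\Omega$ and $|\lambda|<2d$, then $|\lambda|=2d-2$, $\lambda$ lies on a diagonal, and $\Gamma$ contains a reflection in a diagonal. The coefficients of the frequencies of invariants of degree $2d$ are constant on the sphere. Moreover $S\subset2\Z^2$, and distinct pairs in $S$ are linearly independent.
\end{lemma}
\begin{proof}
Let $\lambda\in\Omega$ with $|\lambda|\leq2d$. Its $\Gamma$-orbit meets at most two pairs. Otherwise $\Gamma=B_2$, and we may take $\lambda=(i,j)$ with $i>j>0$. Then $(0,2j)$ and $(i-j,j-i)$ lie in $\Omega$, so $|\lambda|\geq3e/2>2d$.

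Let $h$ be an invariant of degree $2d$ whose terms all belong to these pairs $\pm\lambda,\pm\lambda'$. The phases of two independent pairs can be chosen freely on $\T_s$. Hence
\[\varphi_h=2|b_\lambda||z^\lambda|+2|b_{\lambda'}||z^{\lambda'}|,\]
where the second term is omitted if there is only one pair. A simple zero of $b_\lambda$ in $0<s<1$ causes an upward jump of $\varphi_h'$, which the second term cannot cancel. By Lemma \ref{lem:max}, neither $q_1-q_2$ nor $q_1q_2-\frac18q^2$ is therefore proportional to a possible $b_\lambda$ on the sphere. Lemma \ref{lem:freq}(b) leaves only $|\lambda|=2d$, or $|\lambda|=2d-2$ with $C^-_\lambda=0$. This proves the first two claims.

If $\lambda\in S$ had odd entries, some $\varphi_h$ would be $\sqrt{s(1-s)}$ times a non-zero polynomial. So $S\subset2\Z^2$. Distinct proportional pairs in $S$ would be diagonal of norms $2d-2$ and $2d$, and these cannot both lie in $2\Z^2$.
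\end{proof}

\begin{lemma}\label{lem:pairs}
The set $S$ consists of at most two pairs.
\end{lemma}
\begin{proof}
Suppose that there are at least three. Let $h=\sum_{\lambda\in S}c_\lambda z^\lambda$ be an invariant of degree $2d$, written on the sphere, with all $c_\lambda\neq0$. We first show that its terms can all be made positive at one point. It suffices to show that the binary form $\delta=\sum|c_\lambda||z^\lambda|-\varphi_h$, of degree $d$ in $q_1,q_2$, is zero. We use that a binary form bounded on the positive quadrant by a multiple of a monomial of the same degree is itself a multiple of that monomial.

\emph{Exactly three pairs.} Any two pairs can be maximized simultaneously, so $0\leq\delta\leq4|c_\lambda||z^\lambda|$ for each $\lambda\in S$. Some $\lambda\in S$ is not diagonal. It has norm $2d$, so $\delta$ is a multiple of the non-symmetric monomial $|z^\lambda|$. If $G$ exchanges the two lines, then $\delta$ is symmetric, hence zero. If not, all three pairs have norm $2d$, and at most two give the same monomial. Again $\delta=0$.

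\emph{At least four pairs.} We claim that
\begin{equation}\label{eq:diamond}
S=\{(\pm2d,0),\ (0,\pm2d),\ (\pm d,\pm d)\}.
\end{equation}
Suppose that $\Gamma$ contains a reflection in an axis. Then Lemmas \ref{lem:freq}(a) and \ref{lem:even} give $|i|,|j|\geq d$ for each $(i,j)\in S$ off the axes, and the claim follows.

Otherwise $\Omega=\Lambda\setminus\{0\}$, and no element of $S$ lies in $2\Lambda$. So some $\lambda,\lambda'\in S$ from different pairs are congruent modulo $2\Lambda$. The vectors $\mu^\pm=(\lambda\pm\lambda')/2$ lie in $\Omega$ and have norm $2d-2$ or $2d$. We have
\[|\mu^+|+|\mu^-|=\max(|\lambda_1|,|\lambda_1'|)+\max(|\lambda_2|,|\lambda_2'|).\]
Thus $\lambda,\lambda'$ are at bounded distance from the two axes, and $\mu^\pm$ from the two diagonals. If one of $\mu^\pm$ had norm $2d-2$, then $\Lambda$ would be symmetric in the diagonals. As $\Lambda$ has no short vectors, both $\mu^\pm$ would be diagonal. Then $\lambda=\mu^++\mu^-$ would have odd entries, or would lie on an axis with norm $2d-2$. Both are excluded by Lemma \ref{lem:even}. So $|\mu^\pm|=2d$, the vectors $\lambda,\lambda'$ lie on the axes, and $\Lambda$ contains $\Z(d,d)+\Z(d,-d)$. Every point is within distance $d$ of this lattice, so it equals $\Lambda$. This proves \eqref{eq:diamond}.

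Now write $h=h_1+h_2$, where $h_1$ contains the terms on the axes and $h_2$ those on the diagonals. The form $\varphi_{h_2}$ is a multiple of $(q_1q_2)^{d/2}$ and bounds $|h_2|$. So for $\tau>0$ there is a constant $c(\tau)$ with
\[\varphi_{h_1+\tau h_2}=\varphi_{h_1}+c(\tau)\varphi_{h_2}.\]
Put $\rho=(q_1/q_2)^{d/2}$. Then $q_2^{-d}(h_1+\tau h_2)=\alpha+\rho\tau\beta+\rho^2\alpha'$ with fixed functions $\alpha,\beta,\alpha'$ of the phases. As $\rho\to0$, its maximum is $\max\alpha+\rho\tau\beta_0+o(\rho)$, where $\beta_0$ is the maximum of $\beta$ on the maximizers of $\alpha$. Hence $c(\tau)/\tau$ is constant. Letting $\tau\to\infty$ shows that it is $1$. So $\varphi_h=\varphi_{h_1}+\varphi_{h_2}$, which means $\delta=0$.

\emph{The contradiction.} After a change of coordinates by an element of $\T$, we may now assume that all $c_\lambda>0$. The invariance of $h$ makes every $\chi_\gamma$ trivial on the lattice $L$ generated by $S$. Averaging $\re z^\lambda$ then shows that $S=\{\lambda\in L:0<|\lambda|\leq2d\}$.

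Independent $\lambda,\lambda'\in S$ that span a triangle of least area form a basis of $L$. After sign changes, a third pair contains $a\lambda+b\lambda'$ with $a,b\geq1$. The convex hull of these three vectors contains $\lambda+\lambda'$, which therefore lies in $S$. The terms of $-h$ with frequencies $\lambda,\lambda',\lambda+\lambda'$ cannot all be positive at one point. This contradicts the first part of the proof, applied to $-h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
For $n\leq3$ use Hilbert's theorem and Theorem \ref{thm:ternary}. Let $n\geq4$, and suppose that equality holds with $d$ large. By Proposition \ref{prop:two} and Corollary \ref{cor:motzkin}, we have $n=4$ and $\pm G$ permutes two orthogonal planes. Lemmas \ref{lem:even} and \ref{lem:pairs} give (iii).

Conversely, assume (iii), and let $f\in\mathcal P^G_{4,2d}$. Write $\lambda=2\mu$ and $\lambda'=2\mu'$. Since $\re(cz^{2\mu})=2(\re\sqrt c\,z^\mu)^2-|c||z^\mu|^2$, we have
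\[f=b(q_1,q_2)+2q^{d-|\mu|}(\re\sqrt c\,z^\mu)^2+2q^{d-|\mu'|}(\re\sqrt{c'}\,z^{\mu'})^2\]
for a binary form $b$, where terms with zero coefficient are omitted. As $\mu$ and $\mu'$ are independent, the two squares have a common zero on each torus. So $b(t_1^2,t_2^2)$ is a non-negative binary form, and $f$ is a sum of squares by Remark \ref{rem:subst}.
\end{proof}

\end{document}
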